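\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\1{\underline{1}}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\M{\mathcal M}
\def\vv{\mathsf v}
\def\tth{{\underline{\theta}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newenvironment{definition}
{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}
\newenvironment{corollary}
{\smallskip\noindent{\bf Corollary\/}.}{\smallskip\par}
\newenvironment{remark}
{\smallskip\noindent{\bf Remark\/}.}{\smallskip\par}
\newenvironment{proof}
{\noindent{\bf Proof\/}.}{{ $\square$}\smallskip\par}

\title{Donaldson--Thomas weights of partitions and the conjectures of Cao and Kool
\footnote{Math. Subject Class.: 14C05, 14N35, 05A17}
}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
We compute the specialization, introduced by Cao and Kool, of the Donaldson--Thomas weight of a monomial ideal on $\C^d$, $d$ even, in terms of Euler characteristics of skew diagrams. For $d=4$ the generating series of these weights turns out to be a power of the MacMahon series in infinitely many variables, which gives their exact relation to the combinatorial weights of solid partitions. For $d>4$ the formula conjectured by Cao and Kool for the generating series holds modulo $q^8$ and fails at $q^8$ for every choice of signs.
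\end{abstract}

\section*{Introduction.}

A $d$-dimensional diagram is a finite subset of $\Z_{\ge0}^d$ which, with each point $a$, contains all points $b\in\Z_{\ge0}^d$ with $b\le a$. For $d=3$ and $d=4$ diagrams are called plane and solid partitions. They label the torus fixed points of the Hilbert schemes of points on $\C^d$. Let $Y_d(q)=\sum q^{|\pi|}$ be their generating series, so that $Y_3(q)=\prod(1-q^n)^{-n}$ is the MacMahon series. Donaldson--Thomas theory of $\C^4$ attaches to a solid partition a rational function of the equivariant parameters, defined up to sign, and the same expression makes sense in higher even dimensions. Y.~Cao and M.~Kool (\cite{CK1}, \cite{CK2}) considered a specialization $\pm W_\pi(\ell)$ of this function which corresponds to the divisor $\{x_d^\ell=0\}$. For $d$ divisible by $4$, they conjectured (\cite[Conjecture~1.4]{CK2}) that the specialization exists and that, for a suitable choice of signs,
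\begin{equation}\label{conj}
\sum_\pi \pm W_\pi(\ell)\,q^{|\pi|}=\left(Y_{d-1}(q)\right)^\ell.
\end{equation}
They proved this for $\ell=1$ and verified it modulo $q^7$ for $d=4,8$ and modulo $q^5$ for $d=12$. They also conjectured (\cite[Conjectures~4.1 and~4.13]{CK1}, \cite{CK2}) that $W_\pi(\ell)$ is a falling factorial of $\ell$ multiplied by a combinatorial weight $\omega^c_\pi$, which counts decompositions of $\pi$ into $(d-1)$-dimensional diagrams. For $d=4$ the equation~(\ref{conj}) follows from the formula of N.~Nekrasov~\cite{Nek} proved by M.~Kool and J.V.~Rennemo~\cite{KR}. A footnote in \cite{KR} points out that the conjectured shape of an individual weight is wrong for solid partitions of size~$8$. As far as we know, no correct formula for the weights was available, and (\ref{conj}) remained open for $d>4$.

Here we show that the specialization exists in all even dimensions $d\ge4$ and give a product formula for it. For $d=4$ we refine (\ref{conj}) to an identity with one variable for each line in $\Z^3$ parallel to $(1,1,1)$. It implies that $\omega^c_\pi$ is in general a sum of several Donaldson--Thomas weights, and it tells precisely for which solid partitions the conjectured formula for the weight is true. For $d>4$ the two sides of (\ref{conj}), taken with positive signs, first differ by $\binom{d-1}{3}\binom{\ell}{2}q^8$, and no change of signs repairs this. Thus the conjecture~(\ref{conj}) is false in every dimension $d>4$ for which it was posed.

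\section{Specialized weights of diagrams.}

Let $d=m+1\ge4$ be even. We work with Laurent polynomials in $t_1,\ldots,t_d$ subject to the relation $t_1\cdots t_d=1$, and with parameters $\lambda_1,\ldots,\lambda_d$ subject to $\sum\lambda_i=0$. The bar denotes the involution $t_i\mapsto t_i^{-1}$. For a Laurent polynomial $U=\sum c_at^a$, $c_a\in\Z$, without constant term, let $e(U)=\prod\langle a,\lambda\rangle^{c_a}$. For a $d$-dimensional diagram $\pi$, put
$$
s=t_d,\qquad Z=\sum_{a\in\pi}t^a,\qquad Q=\prod_{i=1}^m(1-t_i^{-1}),\qquad \vv_\pi=Z-QZ\overline Z.
$$
Since $m$ is odd, $\overline Q=-s^{-1}Q$. Hence $\vv_\pi+\overline{\vv}_\pi=Z+\overline Z-Z\overline Z\prod_{i=1}^d(1-t_i)$. This is the character of the trace-free part of ${\rm Ext}^{\rm odd}(I,I)-{\rm Ext}^{\rm even}(I,I)$ for the monomial ideal $I$ of $\pi$. Therefore the weight
$$
\pm\sqrt{(-1)^{|\pi|}e(-\vv_\pi-\overline{\vv}_\pi)}
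$$
of \cite{CK1} and \cite{CK2} is equal to $\pm e(-\vv_\pi)$.

Let $\1=(1,\ldots,1)\in\Z^m$. The points of $\pi$ of the form $(k\1,j)$ will be called diagonal. Let $\mu(\pi)$ be the number of diagonal points with $k<j$.

\begin{definition}
The {\em specialized weight} of a diagram $\pi$ is
$$
W_\pi(\ell)=\Big[(-1)^{\mu(\pi)}\,e(-\vv_\pi)\prod_{a\in\pi}\big(\langle a,\lambda\rangle-\ell\lambda_d\big)\Big]_{\lambda_d=0}.
$$
\end{definition}

\begin{remark}
For $d=4$ the square root $\vv_\pi$ and the sign $(-1)^{\mu(\pi)}$ are due to N.~Nekrasov and N.~Piazzalunga (\cite{NP}, see also \cite{Mon}). The sign was derived from geometry in \cite{KR}. With this orientation the specialization studied in \cite{CK1} is $(-1)^{|\pi|}W_\pi(\ell)$.
\end{remark}

The layers of $\pi$ are the $m$-dimensional diagrams $\pi_j=\{a:(a,j)\in\pi\}$, $j\ge0$. They satisfy $\pi_0\supset\pi_1\supset\ldots$ The height $h=h(\pi)$ is the number of nonempty layers. Let $e_1,\ldots,e_m$ be the standard basis of $\Z^m$ and, for $S\subset\{1,\ldots,m\}$, let $e_S=\sum_{i\in S}e_i$. For a statement $P$, the symbol $[P]$ means $1$ if $P$ holds and $0$ otherwise.

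\begin{definition}
For $m$-dimensional diagrams $\xi$, $\eta$ and an integer $k\ge0$, let
$$
\chi_k(\xi,\eta)=\sum_{b\in\Z_{\ge0}^m\setminus\eta}\ \sum_S(-1)^{|S|}\,[\,b+e_S+k\1\in\xi\,].
$$
\end{definition}

In other words, $\chi_k(\xi,\eta)$ is the Euler characteristic of the complex formed by the unit lattice cubes (of all dimensions) whose vertices lie in the skew diagram $\{b\in\Z^m_{\ge0}\setminus\eta:\ b+k\1\in\xi\}$. It vanishes if $\xi\subset\eta$.

\begin{theorem}\label{theo1}
For any diagram $\pi$ of even dimension $d\ge4$, the polynomial $\vv_\pi$ has no constant term, the specialization $W_\pi(\ell)$ exists, and
\begin{equation}\label{shape}
W_\pi(\ell)=\omega_\pi\prod_{(k\1,j)\in\pi}(\ell+k-j)
\end{equation}
with a positive rational number $\omega_\pi$. For each integer $N\ge h(\pi)$,
\begin{equation}\label{product}
W_\pi(N)=\prod_{0\le j<j'<N}\ \prod_{k\ge0}\left(\frac{j'-j+k+1}{j'-j+k}\right)^{\chi_k(\pi_j,\pi_{j'})}.
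\end{equation}
\end{theorem}

\begin{proof}
Our ring is $\Z[t_1^{\pm1},\ldots,t_m^{\pm1}]$, with $s=t^{-\1}$. The linear form of a monomial vanishes for $\lambda_d=0$ if and only if the monomial is a power of $s$. For a Laurent polynomial $U$, let $U^0$ be the sum of its terms of this kind. Fix $N\ge h$ and write $Z=\sum_{j<N}s^jZ_j$, where $Z_j=\sum_{a\in\pi_j}t^a$. Put $z_{jk}=[\,k\1\in\pi_j\,]$.

For $k\ge0$, the coefficient of $s^{-k}$ in $QZ_j\overline Z_{j'}$ is
$$
\gamma_{jj'k}=\sum_{b\in\pi_{j'}}\sum_S(-1)^{|S|}[\,b+e_S+k\1\in\pi_j\,]=z_{jk}-\chi_k(\pi_j,\pi_{j'}),
$$
because the same sum taken over all $b\in\Z_{\ge0}^m$ telescopes to $z_{jk}$. Since $QZ_j\overline Z_{j'}=-s\,\overline{Q}\,\overline{Z}_{j'}Z_j$, the coefficient of $s^{k+1}$ is $-\gamma_{j'jk}$. Below the sums run over $0\le j,j'<N$ and $k\ge0$, and $c$ stands for $j'-j+k$. We get
\begin{equation}\label{quadr}
(QZ\overline Z)^0=\sum\gamma_{jj'k}\,(s^{-c}-s^{c+1}).
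\end{equation}
Also $\big((s^{-N}-1)Z\big)^0=\sum z_{jk}(s^{-c-1}-s^{-c})$. Thus for $U=s^{-N}Z-\vv_\pi$ one has
$$
U^0=\sum z_{jk}\,(s^{-c-1}-s^{c+1})+\sum\chi_k(\pi_j,\pi_{j'})\,(s^{c+1}-s^{-c}).
$$
In the second sum only the terms with $j<j'$ are nonzero, and for them $c\ge1$. In the first sum the terms with $c=-1$ vanish, and exactly $\mu(\pi)$ of them have $z_{jk}=1$. So $U$ has no constant term. As $s^{-N}Z$ has none, the same holds for $\vv_\pi$. Moreover,
$$
e(U^0)=(-1)^{\mu(\pi)+\sum\gamma_{jj'k}}\,\Pi,
$$
where $\Pi$ is the right hand side of (\ref{product}).

It remains to find $e(U-U^0)$ for $\lambda_d=0$. The terms which come from $(s^{-N}-1)Z$ contribute $1$. The other ones cancel in pairs up to sign, as in \cite{MNOP}. Indeed, $QZ\overline Z=\Theta-s\overline\Theta$, where $\Theta=Z\overline Z\prod_{i<m}(1-t_i^{-1})$. The coefficients of $\Theta$ add up to zero. Hence the contribution is $(-1)^\nu$, where $\nu$ is the sum of the coefficients of $\Theta^0$. Exactly one of two integers $n$, $1-n$ is positive. Therefore $\nu$ has the same parity as the sum of the coefficients at the positive powers of $s$ in $\Theta^0-s\overline{\Theta^0}$. By (\ref{quadr}), this is the parity of $\sum\gamma_{jj'k}$. We obtain $e(U)|_{\lambda_d=0}=(-1)^{\mu(\pi)}\Pi$, which is (\ref{product}).

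Finally, the ratio $(\langle a,\lambda\rangle-\ell\lambda_d)/(\langle a,\lambda\rangle-N\lambda_d)$ is equal to $(\ell+k-j)/(N+k-j)$ for a diagonal point $a=(k\1,j)$ and specializes to $1$ for any other point. Since $N+k-j>0$, this gives (\ref{shape}).
\end{proof}

\begin{remark}
The absence of the constant term was known for $d=4$ (\cite{CK1}, \cite{NP}). For larger even $d$ it proves the remaining cases of \cite[Conjecture~3.2]{CK2}. Theorem~\ref{theo1} also proves parts (a) and (b) of \cite[Conjecture~4.1]{CK1}, which say that the specialization exists and does not depend on the $\lambda_i$.
\end{remark}

\section{Generating series of solid partitions.}

In this section $d=4$. Let $\Lambda=\Z^3/\Z\1$ be the triangular lattice, and let $x_v$, $v\in\Lambda$, be independent variables. For $a\in\Z^3$ we write $x_a$ for the variable attached to the class of $a$. For a plane partition $\xi$ and a solid partition $\pi$, put $x^\xi=\prod_{a\in\xi}x_a$ and $x^\pi=\prod_jx^{\pi_j}$. The series $\M(x)=\sum_\xi x^\xi$ refines the MacMahon series. To compare its powers with the weights $W_\pi$, we first write (\ref{product}) as a product of local factors.

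The height function of a plane partition $\xi$ is
$$
H_\xi(a)=\min\{p\in\Z:\ a+p\1\in\Z^3_{\ge0}\setminus\xi\},\qquad a\in\Z^3.
$$
One has $H_\xi(a+\1)=H_\xi(a)-1$ and $H_\xi(a)-H_\xi(a+e_i)\in\{0,1\}$. If $\xi\supset\eta$, then $\Delta=H_\xi-H_\eta$ is a function on $\Lambda$ with finite support. It counts the points of $\xi\setminus\eta$ on the lines parallel to $\1$.

\begin{proposition}\label{prop1}
Let $\xi\supset\eta$ be plane partitions, $c\ge1$, and $D=\Delta+c$. Then
$$
\prod_{k\ge0}\left(\frac{c+k+1}{c+k}\right)^{\chi_k(\xi,\eta)}=\prod_v\frac{D(v)}{D(v+e_1)},
$$
where the product on the right is over all $v\in\Lambda$ with $D(v+e_1)=D(v-e_3)$.
\end{proposition}

\begin{proof}
Fix $k\ge0$ and put $\varphi(n)=\max(n-k,0)$. Counting the points $b$ in the definition of $\chi_k$ line by line, we get
$$
\chi_k(\xi,\eta)=\sum_{a\in\Lambda}\sum_S(-1)^{|S|}\varphi\big(H_\xi(a+e_S)-H_\eta(a)\big).
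$$
Only finitely many terms are nonzero. The terms with $S=\emptyset$ and $S=\{1,2,3\}$ add up to $\sum_v[\,\Delta(v)>k\,]$. The other terms correspond in pairs to the oriented edges $u\to u'=u+e_i$ of $\Lambda$. Namely, if $\delta=H_\xi(u)-H_\xi(u+e_i)$, the terms with $(a,S)=(u,\{i\})$ and $(a,S)=(u',\{1,2,3\}\setminus\{i\})$ give
$$
\varphi(\Delta(u')+\delta-1)-\varphi(\Delta(u)-\delta).
$$
The edges split into the triangles $T_v$: $v-e_3\to v\to v+e_1\to v-e_3$. In each triangle exactly one edge has $\delta=1$. Call it the $\xi$-edge and denote the opposite vertex by $o(v)$. In the sum over $T_v$ the terms at each end of the $\xi$-edge cancel, and the terms at $o(v)$ give $-[\,\Delta(o(v))>k\,]$. Hence
$$
\chi_k(\xi,\eta)=\sum_v\big([\,\Delta(v)>k\,]-[\,\Delta(o(v))>k\,]\big),
$$
and the left hand side of the statement is $\prod_{v\in\Lambda}D(v)/D(o(v))$.

If the $\xi$-edge and the $\eta$-edge of $T_v$ coincide, $D$ is constant on $T_v$. Otherwise $D$ takes one value at the two ends of the third edge, one of which is $o(v)$, and another value at the remaining vertex. So $D(v)\ne D(o(v))$ exactly when $D(v+e_1)=D(v-e_3)\ne D(v)$, and then $D(o(v))=D(v+e_1)$.
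\end{proof}

These local factors are matrix elements in a representation of $\mathfrak{sl}_{2B}$. Fix an integer $B\ge1$. A profile is a function $\theta:\{-B,\ldots,B\}\to\Z$ such that $\theta(-B)=B$, $\theta(B)=0$ and $\theta(\kappa-1)-\theta(\kappa)\in\{0,1\}$. If this difference is $1$, we say that there is a particle at the site $\kappa-\frac12$. The smallest and the largest profiles are $\theta_{\min}(\kappa)=\max(0,-\kappa)$ and $\theta_{\max}(\kappa)=\min(B,B-\kappa)$.

Let $V_N$ be the complex vector space whose basis consists of the ordered tuples of profiles $\tth=(\theta_0\ge\theta_1\ge\ldots\ge\theta_{N-1})$. We call $\theta_j$ the $j$th row. Given $\tth$ and $\kappa$ with $|\kappa|<B$, put $y_j=\theta_j(\kappa)-j$, so that $y_0>y_1>\ldots$ Let $L$ (respectively $R$) be the set of rows with a particle at $\kappa-\frac12$ (respectively at $\kappa+\frac12$). Let $\tth^{\pm j}$ be obtained by adding $\pm1$ to $\theta_j(\kappa)$. Define
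\begin{align*}
F_\kappa\tth&=\sum_{j\in L\setminus R}\ \prod_{i\in L\setminus\{j\}}\frac{y_j-y_i+1}{y_j-y_i}\ \tth^{+j},\\
E_\kappa\tth&=\sum_{j\in R\setminus L}\ \prod_{i\in R\setminus\{j\}}\frac{y_j-y_i-1}{y_j-y_i}\ \tth^{-j},\qquad K_\kappa\tth=(|L|-|R|)\,\tth.
\end{align*}
If $j\in L\setminus R$ and $\tth^{+j}$ is not ordered, then $y_{j-1}=y_j+1$. In this case the inequality $\theta_{j-1}\ge\theta_j$ forces $j-1\in L\setminus R$, and the coefficient of $\tth^{+j}$ is zero. The same applies to $E_\kappa$. So these are operators on $V_N$.

They are a form of the Gelfand--Tsetlin formulae~\cite{GT}; for their relation to plane partitions see \cite{FJMM}. As the normalization matters for us, we verify the relations directly.

\begin{proposition}\label{prop2}
The operators $E_\kappa$, $F_\kappa$, $K_\kappa$, $|\kappa|<B$, satisfy the relations of the Chevalley generators of $\mathfrak{sl}_{2B}$. One has
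\begin{equation}\label{exp}
\exp(uF_\kappa)\,\tth=\sum_{J\subset L\setminus R}u^{|J|}\prod_{j\in J,\ i\in L\setminus J}\frac{y_j-y_i+1}{y_j-y_i}\ \tth^{+J},
\end{equation}
where $\tth^{+J}$ is obtained by adding $1$ to $\theta_j(\kappa)$ for all $j\in J$.
\end{proposition}

\begin{proof}
The eigenvalue of $K_\kappa$ is $\sum_j(\theta_j(\kappa-1)-2\theta_j(\kappa)+\theta_j(\kappa+1))$. This gives the commutators with $K_\kappa$.

The operator $F_\kappa$ moves a particle from $\kappa-\frac12$ to $\kappa+\frac12$, and $E_\kappa$ moves one back. The coefficient of a move depends only on the numbers $\theta_i(\kappa)$ and on the particles at the site which is left. Hence $E_\kappa$ commutes with $F_{\kappa'}$ for $\kappa'\ne\kappa,\kappa+1$. The operators $E_\kappa$ and $F_{\kappa+1}$ take particles from the same site $\kappa+\frac12$, so they have to act in different rows, say $i$ and $j$ respectively. The factor which involves both rows occurs only in the move made first. It equals $(y_j-y_i+1)/(y_j-y_i)$ in either order, because $\theta_j-\theta_i$ has the same value at $\kappa$ and at $\kappa+1$. Thus these operators commute as well.

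Consider an off-diagonal element of $[E_\kappa,F_\kappa]$, in which a row $j$ is raised and a row $i\ne j$ is lowered. If the resulting tuple is ordered, so are the two intermediate ones. The factors coming from the other rows do not depend on the order of the moves. The factor which involves both $i$ and $j$ is $(y_j-y_i+2)/(y_j-y_i+1)$ in either order. So this element is zero. To compute the diagonal element, take
$$
\Phi(z)=\prod_{i\in L}\frac{z-y_i+1}{z-y_i}\ \prod_{i\in R}\frac{z-y_i}{z-y_i+1}.
$$
Its only possible poles are $y_j$, $j\in L\setminus R$, and $y_j-1$, $j\in R\setminus L$. These points are distinct: we saw that $j\in L\setminus R$ and $y_i=y_j+1$ imply $i\in L\setminus R$. The residues at the points of the first kind are the diagonal terms of $E_\kappa F_\kappa$, and those at the points of the second kind are the diagonal terms of $-F_\kappa E_\kappa$. The sum of the residues is $|L|-|R|$. Therefore $[E_\kappa,F_\kappa]=K_\kappa$.

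The Serre relations now follow from $\dim V_N<\infty$. Indeed, for $\kappa'\ne\kappa$, the operator $F_{\kappa'}$ is a highest weight vector of weight $[\,|\kappa-\kappa'|=1\,]$ for the adjoint action of the triple $(E_\kappa,K_\kappa,F_\kappa)$ on ${\rm End}\,V_N$, and $E_{\kappa'}$ is a lowest weight vector of the opposite weight.

Finally, raise the rows from $J$ one after another in some order. The product of the coefficients is the product in (\ref{exp}) multiplied by $\prod(y_j-y_i+1)/(y_j-y_i)$ over the pairs $j,i\in J$ with $j$ preceding $i$. (If the sequence leaves the set of ordered tuples, this expression vanishes, as it should.) The sum of the latter product over all orders is a symmetric function of the $y_j$ with at most simple poles along the diagonals, hence a polynomial. It has degree zero and is equal to $|J|!$. This gives (\ref{exp}).
\end{proof}

\begin{theorem}\label{theo2}
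The specialized weights of solid partitions satisfy
\begin{equation}\label{main}
\sum_\pi W_\pi(\ell)\,x^\pi=\left(\M(x)\right)^\ell.
\end{equation}
\end{theorem}

\begin{proof}
The coefficients on both sides are polynomials in $\ell$, so we may take $\ell=N$ to be a positive integer. By (\ref{shape}), $W_\pi(N)=0$ if $h(\pi)>N$. Thus it is enough to prove, for each $B$, that
\begin{equation}\label{boxed}
\sum_\pi W_\pi(N)\,x^\pi=\Big(\sum_\xi x^\xi\Big)^N,
\end{equation}
where $h(\pi)\le N$, and $\xi$ and the layers of $\pi$ lie in the cube $\{0,\ldots,B-1\}^3$.

For a product $g$ of operators $\exp(uF_\kappa)$, let $\langle g\rangle_N$ be the coefficient of the tuple $(\theta_{\max},\ldots,\theta_{\max})$ in $g(\theta_{\min},\ldots,\theta_{\min})\in V_N$. The vectors $(\theta_{\min},\ldots,\theta_{\min})\in V_N$ and $\theta_{\min}^{\otimes N}\in V_1^{\otimes N}$ are highest weight vectors of the same weight. Hence they generate isomorphic irreducible modules. The coefficients of $(\theta_{\max},\ldots,\theta_{\max})$ and of $\theta_{\max}^{\otimes N}$ are two linear functions on this module. Both vanish on all weight spaces except the lowest one, which is one-dimensional, and the second function is nonzero. Therefore
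\begin{equation}\label{power}
\langle g\rangle_N=C\,\langle g\rangle_1^N
\end{equation}
with a constant $C$ which does not depend on $g$.

We apply this to the transfer matrix for plane partitions (cf.~\cite{OR}). To a plane partition $\xi$ in the cube attach the profiles
$$
\theta^r(\kappa)=\min\big(H_\xi(r,0,\kappa),\,B-\kappa\big),\qquad |r|\le B.
$$
(The second argument of the minimum is the smaller one only for $\kappa-r>B$, where $H_\xi$ does not depend on $\xi$.) They satisfy
\begin{equation}\label{interlace}
\theta^B=\theta_{\min},\quad \theta^{-B}=\theta_{\max},\quad \theta^{r+1}(\kappa)\le\theta^r(\kappa)\le\theta^{r+1}(\kappa+1)+1.
\end{equation}
This is the usual encoding of $\xi$ by its interlacing diagonal slices. It is an order preserving bijection onto the sequences of profiles satisfying (\ref{interlace}). Under the inverse map, a point $a$ of the cube belongs to $\xi$ if and only if $a_2<\theta^{a_1-a_2}(a_3-a_2)$. Put
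$$
g=g_{-B}\cdots g_{B-2}\,g_{B-1},\qquad g_r=\exp(u_{r,B-1}F_{B-1})\cdots\exp(u_{r,1-B}F_{1-B}),
$$
where $u_{r,\kappa}=\prod_{r'=-B}^rx_{(r',0,\kappa)}$, and expand $\langle g\rangle_N$ by means of (\ref{exp}). In each row the operator $g_r$ replaces a profile $\theta^{r+1}$ by a profile $\theta^r$. It goes from left to right and raises each value by $0$ or $1$. All the intermediate functions are profiles precisely when the inequalities (\ref{interlace}) hold. So the terms of the expansion correspond to the chains $\pi_0\supset\ldots\supset\pi_{N-1}$ of plane partitions in the cube. The monomial of such a term is $X^Nx^\pi$, where $X$ is the monomial of the empty partition for $N=1$.

Let us compute the coefficient of this term. Fix $j<j'$ and let $D=H_{\pi_j}-H_{\pi_{j'}}+j'-j$. At the step $\exp(u_{r,\kappa}F_\kappa)$ the difference $y_j-y_{j'}$ changes from $D(v+e_1)$ to $D(v)$, where $v=(r,0,\kappa)$. The pair $j,j'$ contributes a factor to (\ref{exp}) if and only if exactly one of the two rows is raised and both belong to $L$. This means that $D(v-e_3)=D(v+e_1)\ne D(v)$. Whichever row is raised, the factor is $D(v)/D(v+e_1)$. Since $D=j'-j$ outside the square $|r|,|\kappa|<B$, the points $v$ outside this square contribute nothing to the product in Proposition~\ref{prop1}. By this proposition and (\ref{product}), the coefficient is $W_\pi(N)$.

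Thus $\langle g\rangle_N=X^N\sum W_\pi(N)x^\pi$ and, in particular, $\langle g\rangle_1=X\sum x^\xi$. The terms of the empty partition show that $C=1$ in (\ref{power}), and (\ref{boxed}) follows.
\end{proof}

For $x_v=q$ the equation~(\ref{main}) turns into the known case $d=4$ of (\ref{conj}).

\section{Combinatorial weights and diagrams of higher dimensions.}

Let again $d=m+1\ge4$ be even. For $a\in\Z^m_{\ge0}$, denote by $\pi(a)$ the number of layers of $\pi$ which contain $a$. The following weight was introduced in \cite{CK1}.

\begin{definition}
For a diagram $\pi$ of height $h$, the {\em combinatorial weight} $\omega_\pi^c$ is $1/h!$ times the number of sequences $(\xi_1,\ldots,\xi_h)$ of nonempty $m$-dimensional diagrams such that each point $a$ lies in exactly $\pi(a)$ of them.
\end{definition}

Expanding $Y_m^\ell$ in powers of $Y_m-1$, one gets (cf.~\cite{CK1})
\begin{equation}\label{comb}
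\left(Y_m(q)\right)^\ell=\sum_\pi\omega^c_\pi\,\ell(\ell-1)\cdots(\ell-h(\pi)+1)\,q^{|\pi|}.
\end{equation}
Cao and Kool conjectured that the terms of this sum are $W_\pi(\ell)q^{|\pi|}$. Call $\pi$ flat if $\1\notin\pi_0$. By (\ref{shape}), the polynomial $W_\pi(\ell)$ is a constant multiple of $\ell(\ell-1)\cdots(\ell-h+1)$ if and only if $\pi$ is flat. It remains to compare $\omega_\pi$ with $\omega^c_\pi$ for flat diagrams.

For a solid partition $\pi$, define a flat solid partition $\pi^\flat$ by $\pi^\flat(a)=\sum_{k\ge0}\pi(a+k\1)$ if one of the coordinates of $a$ is zero, and $\pi^\flat(a)=0$ otherwise. It is the only flat solid partition whose monomial is $x^\pi$.

\begin{theorem}\label{theo3}
For a flat solid partition $\rho$ of height $h\ge1$,
\begin{equation}\label{sum}
\omega^c_\rho=\sum_{\pi:\ \pi^\flat=\rho}\omega_\pi.
\end{equation}
In particular, $\omega_\rho\le\omega^c_\rho$. The inequality is strict if and only if $\rho_0\cup(\rho_{h-1}+\1)$ is a plane partition.
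\end{theorem}

\begin{proof}
Compare the coefficients of $\ell^hx^\rho$ in (\ref{main}). Each $\pi$ with $\pi^\flat=\rho$ has $h$ diagonal points, so on the left one gets $\sum\omega_\pi$. The right hand side is $\sum_p\binom{\ell}{p}(\M-1)^p$. The series $\M-1$ is divisible by $x_0$, and the exponent of $x_0$ in $x^\rho$ is $h$. Hence only $p=h$ contributes, and only the plane partitions which do not contain $\1$ occur. The coefficient is therefore $\omega^c_\rho$.

As all $\omega_\pi$ are positive, the inequality is strict if and only if there is a non-flat $\pi$ with $\pi^\flat=\rho$. Suppose there is one, and let $a\in\rho_{h-1}$. Then $\rho(a)=\rho(0)$, which forces $\pi(a+k\1)=\pi(k\1)$ for all $k$. In particular, $a+\1\in\pi_0$. Let $0\le b\le a+\1$. If $b$ has a zero coordinate, then $b\in\pi_0$ implies $b\in\rho_0$. Otherwise $b\in\rho_{h-1}+\1$. So the union is a plane partition.

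Conversely, let the union be a plane partition. Then $h\ge2$: otherwise, for $a\in\rho_0$ with the largest first coordinate, the union would contain $a+\1$ but not $(a_1+1,0,0)$. The layers $\rho_0\cup(\rho_{h-1}+\1),\rho_1,\ldots,\rho_{h-2}$ form a non-flat solid partition $\pi$ with $\pi^\flat=\rho$.
\end{proof}

If the inequality is strict, $\rho$ contains the solid partition $\sigma$ of size $8$ with the layers
$$
\sigma_0=\{0,1\}^3\setminus\{\1\},\qquad\sigma_1=\{0\}.
$$
The skew diagram $\sigma_0\setminus\sigma_1$ is a hexagon. It is connected, but its Euler characteristic is $0$. Hence $\omega^c_\sigma=1$ and $\omega_\sigma=\frac12$. The other summand in (\ref{sum}) comes from the cube $\{0,1\}^3$ taken as a single layer, for which $W(\ell)=\frac12\ell(\ell+1)$.

In \cite{CK1} the generating series of the numbers $\omega_\pi$ was predicted to be $\exp(Y_3(q)-1)$. Summing (\ref{sum}) over $\rho$ gives its actual value.

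\begin{corollary}
Let ${\rm tr}\,\pi$ be the number of diagonal points of a solid partition $\pi$, and let $Y^\flat(q)=Y_3(q)-q^8-\ldots$ be the generating series of the plane partitions which do not contain $\1$. Then
$$
\sum_\pi\omega_\pi\,u^{{\rm tr}\,\pi}q^{|\pi|}=\exp\big(u\,(Y^\flat(q)-1)\big).
$$
\end{corollary}

For $d>4$ the hexagon is still present, while a three-dimensional cube is flat and no longer compensates for it.

\begin{theorem}\label{theo4}
For even $d\ge6$, the specialized weights of $d$-dimensional diagrams satisfy
$$
\sum_\pi W_\pi(\ell)\,q^{|\pi|}=\left(Y_{d-1}(q)\right)^\ell-\binom{d-1}{3}\binom{\ell}{2}\,q^8\mod q^9.
$$
For each integer $\ell\ge2$ there is no choice of signs for which the equation~(\ref{conj}) holds.
\end{theorem}

\begin{proof}
Let $|\pi|\le8$. Since $2^m>8$, the diagram $\pi$ is flat. In view of (\ref{shape}) and (\ref{comb}), we have to compare $\omega_\pi$ with $\omega^c_\pi$. If $h=h(\pi)\le1$, both are equal to $1$. Let $h\ge2$. By (\ref{product}),
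\begin{equation}\label{flat}
h!\,\omega_\pi=W_\pi(h)=\prod_{0\le j<j'<h}\left(\frac{j'-j+1}{j'-j}\right)^{\chi_0(\pi_j,\pi_{j'})}.
\end{equation}
Split $\pi_0\setminus\{0\}$ into connected components, the points $a$ and $a+e_i$ being adjacent. For a component $\Gamma$, the set $\Gamma\cup\{0\}$ is a diagram. Let $\pi_\Gamma$ be the part of $\pi$ lying over it. It has height $h$. The Euler characteristics in (\ref{flat}) are additive over the components, so $h!\,\omega_\pi=\prod_\Gamma h!\,\omega_{\pi_\Gamma}$. The sequences counted by $h!\,\omega^c_\pi$ can be chosen on each component independently, so $h!\,\omega^c_\pi=\prod_\Gamma h!\,\omega^c_{\pi_\Gamma}$.

Suppose that $\Gamma$ involves $p$ coordinates. Then it contains $p$ basis vectors, and the graph on these coordinates with the edges $\{i,j\}$, $e_i+e_j\in\Gamma$, is connected. Thus $2p-1\le|\Gamma|\le|\pi|-h\le6$, and $p\le3$. So $\pi_\Gamma$ can be regarded as a solid partition, which is flat because $|\Gamma\cup\{0\}|\le7$. This changes neither the right hand side of (\ref{flat}) for $\pi_\Gamma$ nor its combinatorial weight. By Theorem~\ref{theo3}, $\omega_{\pi_\Gamma}=\omega^c_{\pi_\Gamma}$ unless $\pi_\Gamma$ contains $\sigma$. In the latter case $\pi$ is one of the $\binom m3$ copies of $\sigma$. Each of them contributes $\frac12\ell(\ell-1)$ in place of $\ell(\ell-1)$. This proves the first statement.

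For an integer $\ell\ge2$ all the numbers $W_\pi(\ell)$ are nonnegative by Theorem~\ref{theo1}. So, for any signs, the coefficient of $q^8$ on the left hand side of (\ref{conj}) does not exceed $\sum_{|\pi|=8}W_\pi(\ell)$. This is strictly less than the coefficient of $q^8$ on the right hand side.
\end{proof}

\end{document}
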